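# The spectrum of coset conformal field theories: fixed point resolution for arbitrary embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract**

We compute the characters of the resolved fixed points of a coset theory $G/H$ for an arbitrary embedding. Previously they were known for diagonal embeddings and their direct generalizations. The formula involves weight multiplicities of orbit Lie algebras, together with phases obtained from a finite-dimensional calculation that does not depend on the level. For every coset without exceptional ("maverick") field identifications, we prove that the result is the complete list of irreducible characters.

## 1. Introduction

The coset construction [1] produces a conformal field theory from very little input: two compact groups and a level. Nevertheless, reading off the spectrum from this input is a long-standing problem. The natural candidates for the characters are the branching functions. Some of these vanish, and others describe the same field and must be identified [2]. If the identification has a fixed point, the corresponding branching function is a sum of several characters. It does not tell us how the states are divided among them, and hence it does not even determine their conformal weights.

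Resolving a fixed point requires a modification of the matrix $S$ as well as of the branching functions [3]. The first of these is the subject of [4] and [5]. The second was obtained by Fuchs, Schellekens and Schweigert [6] for diagonal and generalized diagonal cosets. The general case is singled out as unsolved in the introduction of [5], and we know of no later solution. The method of [6] needs a diagram automorphism of the affine algebra $\hat{\mathfrak g}$ that restricts to a diagram automorphism of $\hat{\mathfrak h}$. Its authors knew of no other cosets with this "factorization property".

In this paper we solve the problem without that property. We start from an automorphism of $\hat{\mathfrak h}$, realize it as conjugation by a path in $H$, and let this path act on $\hat{\mathfrak g}$. In suitable Chevalley generators, which need not be compatible with those of $\hat{\mathfrak h}$, it becomes a diagram automorphism multiplied by phases. This leads to a closed formula for its trace on a branching space, valid for every coset (Theorem 1). We then show that these traces give precisely the characters of all primary fields (Theorem 2). This second step excludes the maverick cosets [7], which were also left aside in [5].

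Several ingredients come from earlier work.

- The traces were introduced in [6], and we use the twining character formula of [8].
- The paths were used by Hori [9] to describe field identification in gauged WZW-models.
- For a single group, the relation of such paths to orbit Lie algebras and to characters was studied by Schweigert and by Wendt [10].
- For the trivial current our formula is the familiar expression of branching functions through weight multiplicities [11].
- The proof of irreducibility follows the strategy of Xu [12], who treated the fixed points of diagonal cosets of type $A$.

The categorical theory of fixed point resolution [13] describes the resolved fields abstractly, but does not give their characters.

Section 2 recalls field identification and twining characters. In section 3 we state the problem and choose the representatives on which the calculation depends. The main result, formulas (4.3) and (4.6), is derived in section 4. Section 5 discusses its properties and tests it on a non-diagonal example. Appendix A constructs the Chevalley generators. Appendices B and C contain the proof of irreducibility and completeness.

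## 2. Field identification

Let $G$ be compact, semisimple and simply connected, with a positive integer level for each simple factor. Let $H$ be any closed connected subgroup. The complexified Lie algebras are $\mathfrak g\supset\mathfrak h=\mathfrak h_s\oplus\mathfrak z$, with $\mathfrak h_s$ semisimple and $\mathfrak z$ abelian. We choose real Cartan subalgebras $\mathfrak t\supset\mathfrak t'$. Primed quantities refer to $H$. The levels are absorbed in the invariant form, so that
$$[X_m,Y_n]=[X,Y]_{m+n}+m\,\delta_{m+n,0}\,(X,Y).$$
We use the finite cover $\tilde H=H_s\times Z$ of $H$, where $H_s$ is simply connected and $Z$ is the connected center of $H$. The loops in $Z$ wind in an even lattice $Q_Z$.

An integrable highest weight module of $\hat{\mathfrak g}$ decomposes under $\hat{\mathfrak h}$ as
$$V_\Lambda=\bigoplus_\lambda V'_\lambda\otimes M_{(\Lambda,\lambda)} . \tag{2.1}$$
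We regard the branching space $M_a$, $a=(\Lambda,\lambda)$, as the space of $\hat{\mathfrak h}$-highest weight vectors of weight $\lambda$ in $V_\Lambda$. It is graded by $L_0^c=L_0-L_0'$. Weights $\lambda$ whose $\mathfrak z$-charges differ by an element of $Q_Z$ are related by a loop in $Z$, and count as the same label.

For the chiral algebras we use conformal nets. For an interval $I$ of the circle, let $\mathcal A(I)$ and $\mathcal B(I)$ be the von Neumann algebras generated by the loops in $G$ and in $\tilde H$ supported in $I$. The coset algebra $\mathcal C(I)$ is the commutant of $\mathcal B(I)$ in $\mathcal A(I)$. It acts on the completion of each $M_a$. A primary field is an irreducible sector of $\mathcal C$.

The *identification group* $\Gamma$ consists of the elements of $\tilde H$ whose image in $G$ is central. It is a finite central subgroup. For $J\in\Gamma$, choose a smooth path in $\tilde H$ with $\gamma(\theta+2\pi)=\gamma(\theta)J$. Conjugation by $\gamma$ lifts to an automorphism of the centrally extended loop group of $G$ [14], and it preserves that of $\tilde H$. It is implemented by unitary maps $N:V_\Lambda\to V_{J\Lambda}$ and $N':V'_\lambda\to V'_{J\lambda}$. Hence
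$$N=\bigoplus_\lambda N'\otimes A_J,\qquad A_J:M_a\to M_{Ja}.$$
A closed loop acts only on the first factor in (2.1). Therefore $A_J$ is independent of the path up to a phase, and $A_JA_K$ is proportional to $A_{JK}$. Since $\gamma$ can be taken equal to $1$ on any given interval, $A_J$ intertwines the action of $\mathcal C$.

On the labels, $J$ acts by simple current symmetries of the Dynkin diagrams and by a shift of the charge. The orbit of $\lambda=0$ is free. The shift is non-trivial unless $J\in H_s$, so the *stabilizer* $\mathcal S_a=\{J\in\Gamma\mid Ja=a\}$ lies in $H_s$.

The constant loop $J$ acts on $V_\Lambda$ and $V'_\lambda$ by scalars $\Lambda(J)$ and $\lambda(J)$. We call $a$ *allowed* if these agree for all $J\in\Gamma$. This is clearly necessary for $M_a\neq0$.

The coset is called *maverick* if some $M_a$, with $a$ outside the orbit of $(0,0)$, contains a vector with $L_0^c=0$. This can be decided from the constant terms of the ordinary branching functions.

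We will need the following result of [8]. Let $\omega$ be a simple current symmetry of the Dynkin diagram of $\hat{\mathfrak g}$ with $\omega\Lambda=\Lambda$. Let $\tau$ be the operator on $V_\Lambda$ that fixes the highest weight vector and satisfies $\tau f_i\tau^{-1}=f_{\omega i}$. For an $\omega$-invariant $\beta=\sum n_i\alpha_i$, denote by $m^\omega_\Lambda(\beta)$ the trace of $\tau$ on the weight space $\Lambda-\beta$. Then
$$\sum_\beta m^\omega_\Lambda(\beta)\,e^{-\beta}
=\frac{\sum_{w\in W^\omega}\epsilon(w)\,e^{w(\Lambda+\rho)-\Lambda-\rho}}{\sum_{w\in W^\omega}\epsilon(w)\,e^{w\rho-\rho}} . \tag{2.2}$$
Here $W^\omega$ is the subgroup of the affine Weyl group commuting with $\omega$. It is a Coxeter group, with one generator for each orbit of nodes that is not a whole connected component, and $\epsilon=-1$ on these generators. The numbers $m^\omega_\Lambda(\beta)$ are weight multiplicities of the orbit Lie algebra.

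## 3. Formulation of the problem

### 3.1 Definitions

The operators $A_J$, $J\in\mathcal S_a$, form a projective representation of $\mathcal S_a$ on $M_a$. We have to fix their phases, determine the resulting cocycle, and compute the *twining branching functions*
$$b^J_a(q)={\rm Tr}_{M_a}\,A_J\,q^{L_0^c}.$$
We must also show that decomposing this representation resolves the fixed point completely.

The automorphisms that we use do not commute with $L_0$. We therefore introduce
$$D_x=L_0-x_0+\tfrac12(x,x),\qquad x\in\mathfrak t,$$
where $x_0$ is the zero mode of $x$. For $x\in\mathfrak t'$ we define $D'_x$ in the same way, so that $D_x-D'_x=L_0^c$.

We view the affine root of $X^\alpha_n$ as the affine function $\alpha(x)+n$, because
$$[D_x,X^\alpha_n]=-(\alpha(x)+n)\,X^\alpha_n .$$
Every alcove, that is, every component of the complement of the zeros of these functions, defines a system of simple roots.

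Let $\dot w\in H_s$ represent a Weyl group element $w$, and let $y\in\mathfrak t'$ with $e^{2\pi iy}\in\Gamma$. The standard spectral flow formulas show that conjugation by $z^y\dot w$, where $z=e^{i\theta}$, acts as
$$D_x\mapsto D_{wx-y},\qquad D'_x\mapsto D'_{wx-y}\qquad(x\in\mathfrak t'). \tag{3.1}$$

### 3.2 Choice of representatives

For $J\in\Gamma\cap H_s$ there is a unique affine map $x\mapsto w_Jx-y_J$ of $\mathfrak t'$ that preserves the fundamental alcove of $\mathfrak h$, with $w_J$ in the Weyl group of $\mathfrak h$, $y_J\in\mathfrak h_s$ and $e^{2\pi iy_J}=J$. These maps form an action of $\Gamma\cap H_s$. Choose lifts $\dot w_J\in H_s$, with $\dot w_1=1$, and take as representative of $J$ the path
$$n_J=z^{y_J}\dot w_J .$$
Then
$$n_Jn_K=t_{J,K}\,n_{JK},\qquad t_{J,K}=\dot w_J\dot w_K\dot w_{JK}^{-1}, \tag{3.2}$$
and $t_{J,K}$ is a constant element of the maximal torus of $\tilde H$.

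Let $\sigma_J$ denote conjugation by $n_J$. It acts trivially on the modes of $\mathfrak z$, and it permutes the Chevalley generators of $\hat{\mathfrak h}_s$ up to phases:
$$\sigma_J(e'_i)=c'_i\,e'_{\omega' i},\qquad \sigma_J(f'_i)=(c_i')^{-1}f'_{\omega' i}. \tag{3.3}$$

On $\hat{\mathfrak g}$ more work is needed. Let $F_J\subset\mathfrak t'$ be the affine subspace fixed by $x\mapsto w_Jx-y_J$. By (3.1), $\sigma_J$ fixes $D_x$ and $D'_x$ for all $x\in F_J$. The barycenter $x_*$ of the fundamental alcove of $\mathfrak h_s$ lies in every $F_J$. Choose $x_J\in F_J$ with two properties:

- Every affine root of $\mathfrak g$ that vanishes at $x_J$ vanishes on all of $F_J$.
- Every affine root of $\mathfrak g$ or $\mathfrak h$ that is non-zero at $x_*$ has the same sign at $x_J$.

A generic point of $F_J$ close to $x_*$ has both. Now choose an alcove of $\mathfrak g$ with $x_J$ in its closure. Its closure then contains $x_*$ as well. Let $\alpha_i$ be its simple roots, numbered by transport from the fundamental alcove with the affine Weyl group.

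The centralizer $\mathfrak g_x$ of $D_x$ in $\hat{\mathfrak g}$ is a finite-dimensional reductive Lie algebra. In appendix A we construct an element $g_J$ of the compact group associated with $\mathfrak g_{x_J}$, with the following properties. It commutes with $D_x$ for all $x\in F_J$, and it transforms the Chevalley generators of our alcove into generators $e_i,f_i$ satisfying
$$\sigma_J(e_i)=c_i\,e_{\omega i},\qquad \sigma_J(f_i)=c_i^{-1}f_{\omega i},\qquad |c_i|=1 . \tag{3.4}$$
Here $\omega$ is the diagram symmetry belonging to the image of $J$ in the center of $G$. We define multiplicative functions on the two root lattices by
$$\kappa\Big(\sum n_i\alpha_i\Big)=\prod c_i^{-n_i},\qquad
\kappa'\Big(\sum n_i\alpha'_i\Big)=\prod (c'_i)^{-n_i}.$$

Let $v\in V_\Lambda$ be the highest weight vector for the chosen alcove. If it has $L_0$-eigenvalue $\Delta$ and $\mathfrak t$-weight $\mu$, put $\ell_\Lambda(x)=\Delta-\mu(x)$. Similarly put $\ell'_\lambda(x)=\Delta'_\lambda-\lambda(x)$, where $\Delta'_\lambda$ is the conformal weight of $\lambda$. The highest weight vector for the new generators is $v_J=g_Jv$.

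For $J\in\mathcal S_a$ we now fix all phases. We let $N_J$ be the operator on $V_\Lambda$ that implements $\sigma_J$ and satisfies $N_Jv_J=v_J$. We let $N'_J$ be the operator on $V'_\lambda$ that implements $\sigma_J$ and fixes the highest weight vector. Then $A_J$ is simply the restriction of $N_J$ to $M_a$.

## 4. Derivation of the main result

### 4.1 The twining branching functions

Consider
$$Z_\Lambda={\rm Tr}_{V_\Lambda}\,N_J\,q^{L_0-x_0},\qquad x\in F_J .$$
We treat this as a formal series in symbols $q^f$, where $f$ runs over affine functions on $F_J$. The operator $D_{x_J}$ has finite-dimensional eigenspaces and a discrete spectrum bounded below. Hence only finitely many terms have $f(x_J)$ below any given bound. The same holds for the series associated with $\hat{\mathfrak h}$ below, because all $\alpha'_i(x_J)$ are positive. This justifies the multiplications that follow.

Decompose $V_\Lambda$ into weight spaces for the generators (3.4). Since $g_J$ commutes with $D_x$ for $x\in F_J$, the operator $L_0-x_0$ equals $\ell_\Lambda(x)+\beta(x)$ on the weight space $\Lambda-\beta$. Applying $N_J$ to the vectors $f_{i_1}\cdots f_{i_p}v_J$, we see that $N_J=\kappa(\beta)\tau$ on this space. Only invariant $\beta$ contribute to the trace, so
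$$Z_\Lambda=\sum_\beta\kappa(\beta)\,m^\omega_\Lambda(\beta)\,q^{\ell_\Lambda+\beta}. \tag{4.1}$$

The same argument applies to $V'_\mu$ for any $J$-invariant weight $\mu$. Denote the corresponding trace by $Z'_\mu$. Put $\varphi(q)=\prod_{n\ge1}(1-q^n)$ and
$$R=\varphi(q)^{\dim\mathfrak z}\sum_{w\in W'^{\,\omega'}}\epsilon(w)\,\kappa'(\rho'-w\rho')\,q^{\rho'-w\rho'} .$$
We substitute $e^{-\beta}\mapsto\kappa'(\beta)q^\beta$ in (2.2) for $\hat{\mathfrak h}_s$, and include the oscillators of $\mathfrak z$. This gives
$$R\,Z'_\mu=\sum_{w\in W'^{\,\omega'}}\epsilon(w)\,\kappa'(\beta_{\mu,w})\,q^{\ell'_\mu+\beta_{\mu,w}},\qquad \beta_{\mu,w}=\mu+\rho'-w(\mu+\rho').$$

The operator $N_J$ permutes the summands of (2.1), and acts as $N'_J\otimes A_J$ on those that it preserves. Therefore $Z_\Lambda=\sum_{J\mu=\mu}b^J_{(\Lambda,\mu)}Z'_\mu$, and
$$q^{-\ell'_\lambda}R\,Z_\Lambda=\sum_{J\mu=\mu}b^J_{(\Lambda,\mu)}(q)\sum_{w}\epsilon(w)\,\kappa'(\beta_{\mu,w})\,q^{\ell'_\mu-\ell'_\lambda+\beta_{\mu,w}} . \tag{4.2}$$

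We claim that the last exponent is constant on $F_J$ only if $\mu=\lambda$ and $w=1$. Its linear part $\nu$ is the restriction to $\mathfrak t'$ of $\lambda+\rho'-w(\mu+\rho')$. This form is invariant under $w_J$. Indeed, $\lambda$ and $\mu$ are fixed by the same affine map with linear part $w_J$, and $\beta_{\mu,w}$ is $\omega'$-invariant.

If the exponent is constant on $F_J$, then $\nu$ vanishes on the fixed space of $w_J$. Averaging over the powers of $w_J$ gives $\nu=0$. Then $w(\mu+\rho')$ and $\lambda+\rho'$ have the same Dynkin labels and charges. Since $\mu+\rho'$ and $\lambda+\rho'$ are strictly dominant, the claim follows.

Define $\langle q^f\rangle=q^f$ if $f$ is constant on $F_J$, and $\langle q^f\rangle=0$ otherwise. Applying this operation to (4.2) and inserting (4.1), we have proved:

**Theorem 1.** *For every coset $G/H$, every $a=(\Lambda,\lambda)$ and every $J\in\mathcal S_a$,*
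$$b^J_a(q)=\varphi(q)^{\dim\mathfrak z}\sum_{w\in W'^{\,\omega'}}\ \sum_{\omega\beta=\beta}\epsilon(w)\,\kappa'(\rho'-w\rho')\,\kappa(\beta)\,m^\omega_\Lambda(\beta)\,
\Big\langle q^{\,\ell_\Lambda-\ell'_\lambda+\beta+\rho'-w\rho'}\Big\rangle . \tag{4.3}$$
*Each power of $q$ receives finitely many contributions.*

### 4.2 The cocycle

By (3.2) and Schur's lemma there are phases $c_\Lambda(J,K)$ with
$$N_JN_K=c_\Lambda(J,K)\,t_{J,K}\,N_{JK}. \tag{4.4}$$
On $M_a$ the element $t_{J,K}$ acts by the scalar $\lambda(t_{J,K})$. Hence
$$A_JA_K=c_a(J,K)\,A_{JK},\qquad c_a(J,K)=c_\Lambda(J,K)\,\lambda(t_{J,K}). \tag{4.5}$$

To compute $c_\Lambda$, let $E_\Lambda$ be the lowest eigenspace of $D_{x_*}$ in $V_\Lambda$. It is a finite-dimensional irreducible $\mathfrak g_{x_*}$-module, preserved by all operators in (4.4). It contains every $v_J$, because $x_*$ lies in the closure of each chosen alcove and $\mathfrak g_{x_J}\subset\mathfrak g_{x_*}$.

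The restriction of $N_J$ to $E_\Lambda$ is the unique matrix that fixes $v_J$ and implements $\sigma_J$ on $\mathfrak g_{x_*}$. Thus $c_\Lambda(J,K)$ is found by multiplying these finite matrices.

If $\Lambda_1$ and $\Lambda_2$ are $\mathcal S_a$-invariant, of any levels, then $V_{\Lambda_1+\Lambda_2}$ is the submodule of $V_{\Lambda_1}\otimes V_{\Lambda_2}$ generated by $v_J\otimes v_J$. So $c_{\Lambda_1+\Lambda_2}=c_{\Lambda_1}c_{\Lambda_2}$. It is therefore enough to do the calculation for the sums of fundamental weights over the $\mathcal S_a$-orbits of nodes.

### 4.3 Determination of the characters

Let $\psi$ run over the irreducible unitary projective representations of $\mathcal S_a$ with cocycle $c_a$. Then
$$M_a=\bigoplus_\psi\psi\otimes M_{a,\psi},$$
and $\mathcal C$ acts on each $M_{a,\psi}$.

As in [4], define the twist and the untwisted stabilizer, here in terms of the cocycle:
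$$F(a,J,K)=\frac{c_a(J,K)}{c_a(K,J)},\qquad 
\mathcal U_a=\{J\in\mathcal S_a\mid F(a,J,K)=1\ \text{for all }K\in\mathcal S_a\}.$$
Because $\mathcal S_a$ is abelian, the $\psi$ correspond to the $|\mathcal U_a|$ functions $\Psi:\mathcal U_a\to U(1)$ that satisfy $\Psi^J\Psi^K=c_a(J,K)\Psi^{JK}$. The trace of $\psi(J)$ is $\sqrt{|\mathcal S_a|/|\mathcal U_a|}\;\Psi^J$ for $J\in\mathcal U_a$, and zero otherwise. Orthogonality of projective characters now gives the character of $M_{a,\psi}$:
$$\chi_{a,\psi}(q)=\frac{q^{-c/24}}{\sqrt{|\mathcal S_a|\,|\mathcal U_a|}}\sum_{J\in\mathcal U_a}(\Psi^J)^*\,b^J_a(q), \tag{4.6}$$
where $c$ is the central charge of the coset.

It remains to show that nothing splits further and that nothing is missing. This is done in appendix C, with the following result.

**Theorem 2.** *Suppose that $G/H$ is not maverick.*

1. *$M_a\ne0$ if and only if $a$ is allowed.*
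2. *If $a$ is allowed, every $M_{a,\psi}$ is non-zero and irreducible under $\mathcal C$.*
3. *If one takes one allowed $a$ from each $\Gamma$-orbit, the $M_{a,\psi}$ are pairwise inequivalent, and every irreducible sector of $\mathcal C$ is among them.*

*Consequently (4.6), with (4.3) and (4.5), is the complete list of characters of the coset theory.*

## 5. Properties of the twining branching functions

### 5.1 Dependence on the embedding

The data $F_J$, $\kappa$ and $\kappa'$ do not depend on the level. On invariant $\beta$, only the products of the $c_i$ over the orbits of $\omega$ matter. Together with section 4.2, this shows that one finite calculation per embedding resolves the fixed points at all levels.

For a diagonal embedding, $x_J$ lies in the interior of an alcove of $\mathfrak g$, and $\sigma_J$ acts on each summand of $\hat{\mathfrak g}$ as it does on $\hat{\mathfrak h}$. This is the situation of [6].

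In general $x_J$ may lie on a wall, and $g_J$ then moves the Cartan subalgebra away from $\mathfrak t'$. The phases $\kappa$ can be essential even if $J$ is trivial in $G$, as the following example shows.

### 5.2 A non-diagonal example

Take $SO(3)\subset SU(3)$ at level $k$. Then $\tilde H=SU(2)$ has level $4k$, and $\Gamma=\{1,J\}$. The allowed pairs have even $\lambda$, and $J$ maps $(\Lambda,\lambda)$ to $(\Lambda,4k-\lambda)$. So $(\Lambda,2k)$ is a fixed point for every $\Lambda$.

Here $F_J$ is the single point $x={\rm diag}(\frac12,0,-\frac12)$. At this point $\alpha_0=0$ and $\alpha_1=\alpha_2=\frac12$. The image of $n_J$ in $SU(3)$ is the loop
$$\begin{pmatrix}0&0&z^{-1}\\0&-1&0\\z&0&0\end{pmatrix}.$$
It is conjugate to ${\rm diag}(1,-1,-1)$ by the $SU(2)$ of the root $\alpha_0$. Thus $\omega=1$, $c_0=c_1=-1$, $c_2=1$, and $A_J^2=1$. The group $W'^{\,\omega'}$ is trivial.

By the denominator identity, the substitution $e^{-\beta}\mapsto\kappa(\beta)q^{\beta(x)}$ turns the denominator of (2.2) into
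$$2\,\varphi(q)^2\prod_{n\ge1}(1+q^{n-1/2})^2(1-q^{n-1/2})^2(1+q^n)^2=2\,\varphi(q)^2 .$$
Write $\Lambda+\rho-w(\Lambda+\rho)=\sum n_i\alpha_i$ for $w$ in the affine Weyl group $W$ of $SU(3)$, and let $\Lambda_0$ be the zeroth Dynkin label. Then (4.3) becomes
$$b^J_{(\Lambda,2k)}=\frac{q^{\Delta_\Lambda-\Delta'_{2k}+\Lambda_0/2}}{2\,\varphi(q)^2}\sum_{w\in W}\epsilon(w)\,(-1)^{n_0+n_1}\,q^{(n_1+n_2)/2}. \tag{5.1}$$
The signs are needed to cancel the terms whose exponents do not lie in $\Delta_\Lambda-\Delta'_{2k}+\mathbf Z$.

Consider $k=3$, where $c=10/7$. The weights $\Delta_\Lambda$ are $0,\frac29,\frac12,\frac59,\frac89,1$. The allowed $\Delta'_\lambda$ have denominator $7$ unless $\lambda=0$ or $12$. So a vector with $L_0^c=0$ requires $\lambda=0$ up to identification, and then $\Lambda=0$. The coset is therefore not maverick, and it has $10\cdot3+10\cdot2=50$ primary fields.

For $\Lambda$ the triplet, (5.1) gives
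$$b^J=q^{23/63}\varphi(q)^{-2}\,(1-q-2q^2+q^3+q^4+q^5+\dots)=q^{23/63}(1+q+q^2+\dots). \tag{5.2}$$
The ordinary branching function is $q^{23/63}(1+3q+5q^2+\dots)$. Omitting the factor $q^{-c/24}$, the resolved characters are
$$q^{23/63}(1+2q+3q^2+\dots)\qquad\text{and}\qquad q^{86/63}(1+2q+\dots).$$

There is an independent check. The $W_3$ minimal model with $c=10/7$ also has $50$ primary fields. Among its characters [15] are
$$q^{23/63}\varphi^{-2}\big(1-2q^2+q^5+O(q^6)\big),\qquad q^{86/63}\varphi^{-2}\big(1-q^2-q^3+O(q^6)\big).$$
These agree with the two series above, and their difference reproduces all the terms shown in (5.2).

## 6. Conclusions

We have determined the spectrum of all non-maverick coset theories $G/H$ with $G$ semisimple and $H$ connected. The character modifications are governed by orbit Lie algebras, as in the diagonal case. No embedding of one orbit Lie algebra in the other is required. Its role is taken over by the restriction of both root systems to $F_J$, together with the phases $\kappa$ and $\kappa'$.

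For maverick cosets, (4.3) and (4.6) remain valid as characters of representations of $\mathcal C$. These representations may be reducible or coincide, and we do not obtain their full decomposition.

## Appendix A

**Adapted generators**

Write $x=x_J$ and $\sigma=\sigma_J$. The algebra $\mathfrak g_x$ is spanned by $\mathfrak t$, the central terms of $\hat{\mathfrak g}$, and the root vectors with $\alpha(x)+n=0$. By the choice of $x_J$, it commutes with $D_{\tilde x}$ for all $\tilde x\in F_J$. Let $G_x$ be the compact connected group belonging to its semisimple part. It acts on $\hat{\mathfrak g}$ and on the integrable modules.

The automorphism $\sigma$ fixes $D_x$ and respects hermitian conjugation. Hence it preserves $\mathfrak g_x$ and its compact form.

Every automorphism of a compact semisimple Lie algebra preserves some Cartan subalgebra together with a Weyl chamber [16]. To find them, take a maximal abelian subalgebra of the fixed subalgebra. Its centralizer is a Cartan subalgebra, and it contains a regular element.

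All such pairs are conjugate. So there is $g_J\in G_x$ that maps the Cartan subalgebra and the positive part of $\mathfrak g_x$ defined by our alcove to $\sigma$-invariant ones.

The positive part of $\hat{\mathfrak g}$ is the sum of the positive part of $\mathfrak g_x$ and the eigenspaces of ${\rm ad}\,D_x$ with negative eigenvalue. Both $g_J$ and $\sigma$ preserve these eigenspaces. Therefore $\sigma$ preserves the transformed positive part $\mathfrak n$. It also preserves the commutative algebra spanned by $g_J\mathfrak t$, the central terms and $D_x$.

The joint eigenspaces of this commutative algebra in $\mathfrak n$ that are not contained in $[\mathfrak n,\mathfrak n]$ are exactly the lines spanned by the transformed generators $e_i$. So $\sigma$ permutes these lines, and $\sigma(e_i)=c_ie_{\omega i}$.

Taking adjoints gives $\sigma(f_i)=\bar c_if_{\omega i}$. Since $\sigma$ preserves the relations $[[e_i,f_i],e_j]=A_{ij}e_j$, we get $|c_i|=1$, and $\omega$ is a diagram symmetry. It describes the action of $J$ on highest weights, so it is the simple current symmetry of $J$. This proves (3.4).

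## Appendix B

**Finiteness of the index**

In the remaining appendices, a prime on an interval or on an algebra denotes the complement or the commutant. We use the following known facts.

- The nets $\mathcal A$ and $\mathcal B$ are completely rational, and their irreducible sectors are the labels $\Lambda$ and $\lambda$ of section 2 [17].
- A completely rational net is strongly additive and has a finite two-interval index. The matrix $S$ defined by its braiding is unitary, with $S_{0i}=d_iS_{00}>0$, where $d_i$ is the dimension of the sector $i$ [18].
- The subnet $\mathcal D=\mathcal B\vee\mathcal C$ is isomorphic to $\mathcal B\otimes\mathcal C$, and $M_{(0,0)}$ is the vacuum representation of $\mathcal C$ [12, 19]. Hence the projection $p$ onto the vacuum representation of $\mathcal D$ is the projection onto the summand $\lambda=0$ of $V_0$.

We need $\mathcal D\subset\mathcal A$ to have finite index. Xu introduced this condition and verified it for several families [12]. We include a general proof as an auxiliary step.

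Cut an interval $\tilde I$ into consecutive intervals $I_1,I_2,I_3$, and put
$$\mathcal N=\mathcal B(I_1)\vee\mathcal B(I_3),\qquad \mathcal R=\mathcal B(\tilde I)\cap\mathcal B(I_2)' .$$
Then $\mathcal N\subset\mathcal R$ is the two-interval subfactor of $\mathcal B$, with finite index $\mu$. Choose a Pimsner–Popa basis [20] $m_1=1,m_2,\dots,m_r\in\mathcal R$. The map
$$\Phi(X)=\mu^{-1}\sum_jm_jXm_j^*$$
sends $\mathcal N'$ into $\mathcal R'$ and is the identity on $\mathcal R'$. It satisfies $\Phi(X)\ge X/\mu$ for $X\geq0$.

Let $X\in\mathcal A(I_2)$. Then $Y=\Phi(X)$ lies in $\mathcal A(\tilde I)$ and commutes with $\mathcal R$ and $\mathcal B(\tilde I')$. We show that it commutes with $p$. It suffices to prove that an operator $T\ne0$ from the vacuum sector of $\mathcal B$ to a sector $\lambda$, intertwining these two algebras, can exist only for $\lambda=0$.

Realize $\lambda$ as an endomorphism localized in $I_2$. By strong additivity $T$ intertwines $\mathcal B(I_2')$, so $T\in\mathcal B(I_2)$ by Haag duality. Hence $\lambda(U)T=TU=UT$ for all $U\in\mathcal R$.

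Let $\nu$ be an irreducible sector localized in $I_1$, and let $U\in\mathcal B(\tilde I)$ be a unitary transporting it to $I_3$. Then $U\in\mathcal R$. So the monodromy operator $m=U^*\lambda(U)$ satisfies $mT=T$.

Apply the standard left inverse $\phi_\nu$ of $\nu$. Since $\nu(T)=T$, we get $\phi_\nu(m)T=T$. Up to complex conjugation, $\phi_\nu(m)$ is the scalar $S_{\nu\lambda}S_{00}/(S_{\nu0}S_{\lambda0})$. It thus equals $1$ for all $\nu$, and unitarity of $S$ gives $\lambda=0$.

Let $\mathcal E:\mathcal A(\tilde I)\to\mathcal D(\tilde I)$ be the conditional expectation defined by $\mathcal E(Y)\Omega=pY\Omega$, where $\Omega$ is the vacuum vector. It maps $\mathcal A(I_2)$ onto $\mathcal D(I_2)$. Since $Y$ commutes with $p$ and $\Omega$ is separating, $Y=\mathcal E(Y)$. Moreover $m_j\in\mathcal D(\tilde I)$, and $\mathcal D(I_2)$ commutes with $\mathcal R$. Therefore
$$\Phi(X)=\mathcal E(\Phi(X))=\Phi(\mathcal E(X))=\mathcal E(X).$$
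So $\mathcal E(X)\ge X/\mu$ for all positive $X\in\mathcal A(I_2)$, and the index is at most $\mu$ [20].

By Longo's theorem [21], a finite index subnet of a completely rational net is completely rational, and so are its tensor factors. Hence $\mathcal D$ and $\mathcal C$ are completely rational.

## Appendix C

**Irreducibility and completeness**

All sectors will be endomorphisms localized in one interval $I$, and $\langle\,,\rangle$ denotes the dimension of an intertwiner space. Let $n_{a,i}$ be the multiplicity in $M_a$ of the irreducible $\mathcal C$-sector $i$.

Since the index is finite, $\alpha$-induction extends each sector $\nu$ of $\mathcal D$ to an endomorphism $\hat\nu$ of $\mathcal A(I)$. It has the following properties [22].

**(a)** It is a unitary tensor functor, acting as the identity on intertwiners. Moreover $\langle\hat\nu_1,\hat\nu_2\rangle=\langle\theta\nu_1,\nu_2\rangle$, where $\theta$ is the restriction to $\mathcal D$ of the vacuum sector of $\mathcal A$.

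**(b)** For a sector $\Lambda$ of $\mathcal A$,
$${\rm Hom}(\hat\nu,\Lambda)=\{T\in\mathcal A(I)\mid T\nu(d)=\Lambda(d)T\ \text{ for all }d\in\mathcal D(I)\}.$$
Restricting $T$ to the range of $p$ identifies this with the space of $\mathcal D$-intertwiners from $\nu$ to $\Lambda$.

**(c)** The branching multiplicities intertwine the $S$-matrices. In our situation this reads
$$\sum_in_{(\Lambda,\lambda),i}\,S^{\mathcal C}_{ij}=\sum_{\Pi,\mu}S^{\mathcal A}_{\Lambda\Pi}\,(S^{\mathcal B}_{\lambda\mu})^*\,n_{(\Pi,\mu),j}. \tag{C.1}$$

We abbreviate $\lambda\otimes1$ and $1\otimes i$ to $\lambda$ and $i$. The part of $\theta$ that is trivial for $\mathcal B$ is the vacuum sector. So (a) shows that the $\hat\imath$ are irreducible and pairwise inequivalent.

**Counting intertwiners.** For $J\in\Gamma$ choose a path equal to $1$ to the left of $I$ and equal to $J$ to its right. Conjugation by this path is an automorphism $\eta_J$ of $\mathcal A$, localized in $I$. On $\mathcal A(I)$ it is implemented by a loop in $\tilde H$. It therefore acts trivially on $\mathcal C$ and restricts to an automorphism $\eta'_J$ of $\mathcal B$.

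Composition with $(\eta_J,\eta'_J)$ realizes the action of $J^{-1}$ on labels. In particular the $\eta'_J$ are pairwise inequivalent. Taking $T=1$ in (b) gives $\hat\eta'_J=\eta_J$.

Thus $n_{a,0}=1$ for $a$ in the orbit of $(0,0)$. Since the coset is not maverick, $n_{a,0}=0$ for all other $a$.

Put $X_a=\Lambda\hat{\bar\lambda}$. By Frobenius reciprocity and (b),
$${\rm Hom}(\hat\imath,X_a)\cong{\rm Hom}(\hat\imath\hat\lambda,\Lambda)\cong{\rm Hom}_{\mathcal C}(i,M_a). \tag{C.2}$$
For $b=(\Pi,\mu)$, decomposing $\bar\Pi\Lambda$ and $\bar\mu\lambda$ into irreducible sectors gives
$$\langle X_a,X_b\rangle=\langle\bar\Pi\Lambda,\widehat{\bar\mu\lambda}\rangle
=\sum_{J\in\Gamma}\langle\Lambda,\Pi\eta_J\rangle\langle\lambda,\mu\eta'_J\rangle=\#\{J\in\Gamma\mid Ja=b\}. \tag{C.3}$$
By (C.2), branching spaces on different orbits therefore have no sector in common.

**The commutant.** Let $J\in\mathcal S_a$. For the localized path, the implementing unitaries $N$ and $N'$ of section 2 are intertwiners $u_J\in{\rm Hom}(\Lambda,\Lambda\eta_J)$ and $u'_J\in{\rm Hom}(\lambda,\lambda\eta'_J)$. From $N=N'\otimes A_J$ we see that, up to a phase, $A_J^{-1}$ acts on the middle space in (C.2) by
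$$T\mapsto u_J^*\,T\,u'_J .$$

Let $r\in{\rm Hom}(1,\lambda\bar\lambda)$ belong to a standard solution of the conjugate equations. Since $\hat\imath$ acts trivially on $\mathcal B(I)$, the first isomorphism in (C.2) identifies $T$ with $Tr\in{\rm Hom}(\hat\imath,X_a)$.

By Frobenius reciprocity there is a non-zero, hence invertible, $s_J\in{\rm Hom}(\bar\lambda,\eta'_J\bar\lambda)$ with $u'_Jr=\lambda(s_J)r$. Then
$$u_J^*Tu'_Jr=\xi_J\,Tr,\qquad \xi_J=u_J^*\Lambda(s_J)\in{\rm End}(X_a).$$
So $A_J^{-1}$ acts on ${\rm Hom}(\hat\imath,X_a)$ by composition with $\xi_J$.

For the categorical trace we have
$${\rm tr}(\xi_K^*\xi_J)={\rm tr}\big(u_Ku_J^*\,\Lambda(s_Js_K^*)\big).$$
The partial trace of $s_Js_K^*$ over $\bar\lambda$ can be taken in $\mathcal B$, and it lies in ${\rm Hom}(\eta'_K,\eta'_J)$. It vanishes for $J\neq K$. Hence the $\xi_J$ are linearly independent, and by (C.3) they form a basis of ${\rm End}(X_a)$.

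The algebra ${\rm End}(X_a)$ maps onto $\bigoplus_i{\rm End}\big({\rm Hom}(\hat\imath,X_a)\big)$, which by (C.2) is the commutant of $\mathcal C$ on $M_a$. So the $A_J$ span this commutant. It follows that the non-zero $M_{a,\psi}$ are irreducible and pairwise inequivalent.

**Non-vanishing.** The ratio $S^{\mathcal A}_{\Lambda,\eta_J}/S^{\mathcal A}_{\Lambda,0}$ is the monodromy phase of $\Lambda$ with $\eta_J$, up to a universal complex conjugation. This phase is $\Lambda(U)U^*$, where $U$ transports $\eta_J$ across $I$.

We may take $U$ to represent a loop in $\tilde H$ that equals $J$ on $I$. This loop differs from the constant loop $J$ by a loop supported outside $I$, on which $\Lambda$ agrees with the vacuum representation. So the phase is $\Lambda(J)$. In the same way the phase for $\mathcal B$ is $\lambda(J)$.

Now (C.1) with $j=0$ gives
$$S^{\mathcal C}_{00}\sum_in_{a,i}\,d_i=S^{\mathcal A}_{\Lambda0}\,S^{\mathcal B}_{\lambda0}\sum_{J\in\Gamma}\Lambda(J)\lambda(J)^* .$$
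The last sum is $|\Gamma|$ if $a$ is allowed, and zero otherwise. Dividing by the same equation for $a=(0,0)$, we find for allowed $a$
$$\sum_in_{a,i}\,d_i=d_\Lambda d_\lambda=d(X_a).$$
This proves part 1 of Theorem 2.

It also shows that $X_a=\bigoplus_in_{a,i}\,\hat\imath$, with no further summands. So ${\rm End}(X_a)$ acts faithfully, and the $A_J$ are linearly independent on $M_a$. Thus the twisted group algebra of $\mathcal S_a$ acts faithfully, and every $\psi$ occurs. This proves part 2.

**Completeness.** Multiply (C.1) by $S^{\mathcal A}_{0\Lambda}S^{\mathcal B}_{0\lambda}$ and sum over $\Lambda$ and $\lambda$. The right-hand side becomes $n_{(0,0),j}=\delta_{j0}$. Inverting $S^{\mathcal C}$ gives
$$\sum_{\Lambda,\lambda}S^{\mathcal A}_{0\Lambda}\,S^{\mathcal B}_{0\lambda}\,n_{(\Lambda,\lambda),i}=S^{\mathcal C}_{0i}>0 .$$
So every irreducible sector occurs in some $M_a$. Together with the inequivalence shown above, this proves part 3.
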